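\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\atw}{\alpha\text{-}\mathsf{tw}}

\title{A direct construction of tree-decompositions\\ for graphs without an induced wheel minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Hilaire, Milanič, and Wiederrecht proved that $K_{1,d}$-free graphs without the $\ell$-wheel as an induced minor have bounded tree-independence number.
We give a short, self-contained proof of their theorem, with the bound $(2d-1)(\ell-1)$.
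The proof builds the tree-decomposition by a single induction and uses no brambles, balanced separators, or grid theorem.
The excluded star is needed only in its last line: every graph without the $\ell$-wheel as an induced minor has a tree-decomposition in which each bag is dominated by at most $3(\ell-1)$ vertices.
Such a decomposition, or else the wheel, can be found in polynomial time, with an exponent that does not depend on $\ell$.
\end{abstract}

\section{Introduction}

Treewidth judges a tree-decomposition\footnote{Definitions are collected in Section~\ref{sec:prelim}.} by the sizes of its bags, and so it is large on every graph with a large clique.
Judging the bags by their independence numbers instead gives the \emph{tree-independence number} $\atw$, which is due to Yolov~\cite{Yolov} and, independently, to Dallard, Milanič, and Štorgel~\cite{DMS}.
This parameter does not increase under taking induced minors, and \textsc{Maximum Weight Independent Set} is solvable in polynomial time on every class where it is bounded.

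One would therefore like to know which excluded induced minors keep $\atw$ small.
Dallard, Krnc, Kwon, Milanič, Munaro, Štorgel, and Wiederrecht~\cite{DKK} conjectured that among \emph{$K_{1,d}$-free} graphs, those with no induced star with $d$ leaves, any planar graph will do.
Choi, Hilaire, Milanič, and Wiederrecht~\cite[Theorem~1.1]{CHMW} confirmed this for the \emph{$\ell$-wheel} $W_\ell$, which consists of a cycle of length $\ell$ and a further vertex adjacent to the whole cycle.
Their bound is in $\mathcal{O}\big(d\ell(\ell^{10}+2^{(\max\{d+2,\ell\})^5})\big)$.
Choi and Wiederrecht~\cite{CW} later lowered it to $8\ell(d-1)+8d-15$.

\subsection{Our results}

We give an elementary proof of the theorem of Choi et al., which also yields a smaller bound.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $d\geq 1$ and $\ell\geq 3$ be integers.
If a $K_{1,d}$-free graph $G$ does not contain $W_\ell$ as an induced minor, then $\atw(G)\leq(2d-1)(\ell-1)$.
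\end{restatable}

This is an immediate consequence of the following statement, in which no star is excluded.

\begin{restatable}{theorem}{thmdom}\label{thm:dom}
Let $\ell\geq 3$ be an integer and let $G$ be a graph that does not contain $W_\ell$ as an induced minor.
Then $G$ has a tree-decomposition in which every bag is contained in $Z\cup N[U]$ for some sets $Z,U\subseteq V(G)$ with $|Z|\leq \ell-1$ and $|U|\leq 2(\ell-1)$.
\end{restatable}

Both proofs are contained in Sections~\ref{sec:prelim}--\ref{sec:main} and rely on no outside result.
Section~\ref{sec:algo} records the resulting algorithm.

\subsection{Our method: Guarding a region with a path and a connected set}

We construct the tree-decomposition from the root downwards.
The boundary of each region $D$ that remains to be decomposed has two parts.
One lies in the neighbourhood of an induced path $P$ and is dominated by few vertices.
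The other is small and lies in a connected set $X$ disjoint from $P$.
Think of $P$ as most of the rim of a wheel, and of $X$ as the beginning of its hub.

While $P$ is short, we extend it.
Once it is long, we close it through $D$ to an induced cycle $C$, and let $K$ be the component of $G-C$ containing $X$.
As there is no wheel, $K$ has few neighbours on $C$, and these dominate $N[K]\cap N[C]$.
We cut $D$ along this set.
Each remaining piece misses $N[C]$ or misses $N[K]$.
In the first case we keep $X$ and take a new path from $C$; in the second we keep $P$ and take a new connected set from $N[K]$.
Either way, one part of the boundary is replaced and the other does not grow.

\subsection{Related work}

We know of three earlier routes to the boundedness of $\atw$ in Theorem~\ref{thm:main}.
The proof in~\cite{CHMW} establishes an approximate duality between $\atw$ and strong brambles, finds an induced cycle whose closed neighbourhood covers a bramble, and decomposes the graph around this cycle using Korhonen's induced grid theorem~\cite{Korhonen}.
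The main tool of Choi and Wiederrecht~\cite{CW} is a structure theorem: a $K_{1,d}$-free graph with large $\atw$ contains an induced path and an induced cycle that are non-adjacent and cannot be separated by a set of small independence number.
(See~\cite{BCKV} for this formulation and for the bound quoted above.)
Finally, Chudnovsky, Gollin, Krnc, and Milanič~\cite{CGKM} showed, through an analysis of graphs they call cobwebs, that every vertex-weighted graph without an induced $W_\ell$-minor has a balanced separator that is dominated by at most $\ell$ vertices or has size at most $(\ell-1)^2$.
In $K_{1,d}$-free graphs, such separators can then be assembled into a tree-decomposition.

As noted in~\cite{CGKM}, passing from dominated separators to dominated bags in general graphs is the subject of a conjecture of Abrishami et al.~\cite{ACKPPR}.
To our knowledge, Theorem~\ref{thm:dom} is new.
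Since every tree-decomposition has a bag that is a balanced separator, it also gives balanced separators dominated by $3(\ell-1)$ vertices.

Several of our steps are borrowed.
Extending a path towards a component is the argument of Gyárfás~\cite{Gyarfas}, used by Seymour~\cite{Seymour} to build tree-decompositions.
Closing a minimal dominating path to an induced cycle is done in~\cite{CHMW} and, in the form we use, in~\cite{CGKM}, where separators are also thinned to the closed neighbourhood of one component.
Lemma~\ref{lem:wheel} is from~\cite{CHMW}; we repeat its short proof.
Confining a region by connected sets outside it is familiar from Alon, Seymour, and Thomas~\cite{AST}, and Liu and Yoo~\cite{LY} treat wheel \emph{minors} by induction on tree-decompositions rooted at a cycle.
Our contribution is the invariant $(X,P)$, together with the exchange step in Case~3 of Lemma~\ref{lem:step} that preserves it.

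\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We identify an induced subgraph of $G$ with its vertex set; thus $|P|$ is the number of vertices of an induced path $P$.
Connected sets are non-empty, but we allow the empty set as an induced path.
For $S\subseteq V(G)$, the set $N[S]$ consists of $S$ and all vertices with a neighbour in $S$, and $N(S)\coloneqq N[S]\setminus S$.
A set is \emph{$k$-dominated} if it is contained in $N[S]$ for some $S\subseteq V(G)$ with $|S|\leq k$.
Neighbourhoods and domination always refer to the whole graph $G$.
An \emph{induced minor} of $G$ is a graph that arises from $G$ by deleting vertices and contracting edges.

\paragraph{Tree-decompositions.}
A \emph{tree-decomposition} $(T,\beta)$ of $G$ consists of a tree $T$ and a \emph{bag} $\beta(t)\subseteq V(G)$ for each node $t$, such that each edge of $G$ has both ends in some bag, and for each vertex of $G$ the nodes whose bags contain it form a non-empty subtree of $T$.
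Let $\alpha(S)$ be the largest size of an independent subset of $S$.
Then $\atw(G)$ is the least value of $\max_t\alpha(\beta(t))$ over all tree-decompositions of $G$.

\medskip
The absence of a wheel is used only through the following fact.

\begin{lemma}[{\cite[Lemma~6.1]{CHMW}}]\label{lem:wheel}
Let $\ell\geq3$, let $C$ be an induced cycle in a graph $G$, and let $K$ be a component of $G-C$.
If $|N(K)|\geq\ell$, then $W_\ell$ is an induced minor of $G$.
\end{lemma}

\begin{proof}
As $N(K)\subseteq C$, we can partition $C$ into $\ell$ subpaths that each meet $N(K)$.
In $G[C\cup K]$, contract $K$ and each of these subpaths to a vertex.
Since $C$ is induced, the result is $W_\ell$.
\end{proof}

\section{Splitting a guarded set}\label{sec:guards}

Throughout this section, $\ell\geq3$, $G$ is a graph without $W_\ell$ as an induced minor, and $k\coloneqq\ell-1\geq 2$.

Let $D\subseteq V(G)$ be connected.
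A \emph{guard} for $D$ is a pair $(X,P)$, where $X\subseteq V(G)$ is connected or empty and $P$ is an induced path in $G-X$, such that
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item $D$ is disjoint from $X\cup N[P]$,
\item $|N(D)\cap X|\leq k$, and
\item $N(D)\setminus X$ is a $k$-dominated subset of $N[P]$.
\end{enumerate}
There is no restriction on the sizes of $X$ and $P$.
The next lemma says that a guarded set can always be cut into smaller guarded sets.

\begin{lemma}\label{lem:step}
If a connected set $D$ has a guard, then there is a non-empty $k$-dominated set $A\subseteq D$ such that every component of $G[D\setminus A]$ has a guard.
\end{lemma}

\begin{proof}
Let $(X,P)$ be a guard for $D$, and put $Z\coloneqq N(D)\cap X$ and $Y\coloneqq N(D)\setminus X$.
By (G1), $Y$ is disjoint from $P$.
Delete ends of $P$, one at a time, for as long as $Y\subseteq N[P]$ remains true.
The resulting pair is still a guard.
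So we may assume that for each end $p$ of $P$ there is a vertex $y_p\in Y$ whose only neighbour in $P$ is $p$.

In each case below we choose a set $A\subseteq D$, and $D'$ denotes an arbitrary component of $G[D\setminus A]$.
Note that $D'$ is disjoint from $X\cup N[P]$, and that
\begin{equation}\label{eq:boundary}
N(D')\cap X\subseteq Z\qquad\text{and}\qquad N(D')\setminus X\subseteq Y\cup A.
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $Z=\emptyset$.

Let $A\coloneqq\{v\}$ for any $v\in D$.
Then $N(D')\subseteq Y\cup\{v\}$, so $(\{v\},P)$ is a guard for $D'$.

\medskip\noindent
\textbf{Case 2:} $Z\neq\emptyset$ and $|P|<k$.

If $P$ is empty, let $y$ be any vertex of $D$; otherwise let $y\coloneqq y_p$ for an end $p$ of $P$.
Then $P'\coloneqq P\cup\{y\}$ is an induced path in $G-X$ with at most $k$ vertices.
The set $A\coloneqq D\cap N[y]$ is non-empty and $1$-dominated.
Now $D'$ is disjoint from $N[P']$, and $Y\cup A$ is contained in the $k$-dominated set $N[P']$.
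By~\eqref{eq:boundary}, $(X,P')$ is a guard for $D'$.

\medskip\noindent
\textbf{Case 3:} $Z\neq\emptyset$ and $|P|\geq k$.

As $k\geq2$, the ends $s$ and $t$ of $P$ are distinct, and hence so are $y_s$ and $y_t$.
Let $R$ be a shortest path between $y_s$ and $y_t$ in the connected graph $G[D\cup\{y_s,y_t\}]$.
Since $D$ is disjoint from $X\cup N[P]$, the set $C\coloneqq P\cup R$ is an induced cycle in $G-X$.
The set $X$ is connected, so it lies in one component $K$ of $G-C$.
Let $S\coloneqq N(K)\subseteq C$.
By Lemma~\ref{lem:wheel} we have $|S|\leq k<|C|$.
A neighbour in $C$ of a vertex of $K$ belongs to $S$, and therefore
\begin{equation}\label{eq:cut}
N[K]\cap N[C]\subseteq N[S].
\end{equation}
In particular, the set $A\coloneqq D\cap N[K]\cap N[C]$ is $k$-dominated.

Since $D\cap S\subseteq A$, the connected set $D'$ avoids $S=N(K)$.
So $D'$ is either contained in $K$, and then disjoint from $N[C]$ by the choice of $A$, or it is disjoint from $N[K]$.
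On the other hand, $D$ meets $N[C]$ because $y_s\in C$, and $D$ meets $N[K]$ because $\emptyset\neq Z\subseteq K$.
Thus $D'$ cannot equal $D$, which shows that $A\neq\emptyset$.
It remains to find a guard for $D'$.

\smallskip
\emph{Suppose that $D'\subseteq K\setminus N[C]$.}
Delete from $C$ one vertex not in $S$, to obtain an induced path $P'\supseteq S$ in $G-X$.
We claim that $(X,P')$ is a guard for $D'$.
Condition (G1) holds as $P'\subseteq C$, and (G2) holds by~\eqref{eq:boundary}.
We have $N(D')\subseteq N[K]$ and $Y\cup A\subseteq N[C]$, so~\eqref{eq:boundary} and~\eqref{eq:cut} give
\[
N(D')\setminus X\subseteq N[K]\cap N[C]\subseteq N[S]\subseteq N[P'].
\]
Since $|S|\leq k$, this proves (G3).

\smallskip
\emph{Suppose that $D'\cap N[K]=\emptyset$.}
Let $X'\coloneqq N[K]\setminus P$.
This set consists of $K$ and some of its neighbours, so it is connected.
We claim that $(X',P)$ is a guard for $D'$.
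Condition (G1) holds as $X'\subseteq N[K]$.
No vertex of $K$ has a neighbour in $D'$, so $N(D')\cap X'\subseteq S$, which proves (G2).
Finally, $X\cup A\subseteq X'$, so~\eqref{eq:boundary} gives $N(D')\setminus X'\subseteq Y$, which proves (G3).
\end{proof}

\section{Excluding an induced wheel minor}\label{sec:main}

We obtain the tree-decomposition by applying Lemma~\ref{lem:step} until no vertex is left.

\thmdom*

\begin{proof}
Let $k\coloneqq\ell-1$.
Call a set \emph{good} if it is the union of a set of at most $k$ vertices and a $2k$-dominated set.

\smallskip\noindent
\textbf{Claim:} If a connected set $D$ has a guard, then $G[N[D]]$ has a tree-decomposition whose bags are all good and one of whose bags contains $N(D)$.
\smallskip

We use induction on $|D|$.
Let $A$ be given by Lemma~\ref{lem:step}.
By (G2) and (G3), the set $B\coloneqq N(D)\cup A$ is good.
Let $D_1,\dots,D_m$ be the components of $G[D\setminus A]$, where possibly $m=0$.
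Each $D_i$ has a guard and is smaller than $D$.
Hence $G[N[D_i]]$ has a tree-decomposition $(T_i,\beta_i)$ with good bags and with a node $t_i$ such that $N(D_i)\subseteq\beta_i(t_i)$.
Take the disjoint union of these decompositions, and add a node with bag $B$ adjacent to $t_1,\dots,t_m$.

The sets $B,D_1,\dots,D_m$ partition $N[D]$, and $N(D_i)\subseteq B$ for all $i$.
So every edge of $G[N[D]]$ has both ends in $B$ or both ends in some $N[D_i]$.
A vertex of $D_i$ occurs only in bags of $T_i$.
A vertex of $B$ that occurs in a bag of $T_i$ lies in $N(D_i)$, and hence in $\beta_i(t_i)$.
We have therefore built a tree-decomposition of $G[N[D]]$, and the claim follows.

Every component of $G$ has the guard $(\emptyset,\emptyset)$.
Apply the claim to each component, and join the resulting trees into one.
\end{proof}

\thmmain*

\begin{proof}
If $d=1$, then $G$ has no edges and $\atw(G)\leq1$.
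If $d\geq2$, then $\alpha(N[v])\leq d-1$ for every vertex $v$, so each bag provided by Theorem~\ref{thm:dom} has independence number at most $|Z|+(d-1)|U|\leq(2d-1)(\ell-1)$.
\end{proof}

\section{Finding the decomposition or the wheel}\label{sec:algo}

The algorithm derived in~\cite{CHMW} takes time $|V(G)|^{g(d,\ell)}$ for some function $g$.
Our construction gives an absolute exponent.

\begin{corollary}
There is an algorithm that, given a graph $G$ and an integer $\ell\geq3$, runs in time $|V(G)|^{\mathcal{O}(1)}$ and returns either an induced $W_\ell$-minor of $G$ or a tree-decomposition as in Theorem~\ref{thm:dom}.
\end{corollary}

\begin{proof}
Follow the proof of Theorem~\ref{thm:dom}, storing a guard with each set $D$.
The sets $A$ produced along the way are non-empty and pairwise disjoint, so Lemma~\ref{lem:step} is applied at most $|V(G)|$ times.
Each application only trims a path and computes neighbourhoods, components, and at most one shortest path.
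The excluded wheel is used only for the inequality $|S|\leq k$ in Case~3.
If that inequality fails, return the wheel constructed in Lemma~\ref{lem:wheel}.
\end{proof}

\section{Conclusion}

We have not tried to optimise the constants, and we do not know whether the product of $d$ and $\ell$ in Theorem~\ref{thm:main} is necessary.

\begin{question}
Are there $K_{1,d}$-free graphs without $W_\ell$ as an induced minor whose tree-independence number is $\Omega(d\ell)$ as both $d$ and $\ell$ grow?
\end{question}

A guard has two parts because a wheel has a rim and a hub.
Guards with more parts might handle other planar graphs.
Ladders are a natural test, since the conjecture of Dallard et al.\ is known to hold for them~\cite{CW}.

\begin{question}
Does the exclusion of a fixed ladder as an induced minor guarantee a tree-decomposition in which every bag is dominated by a bounded number of vertices?
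\end{question}

\end{document}
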